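\documentclass[12pt]{amsart}

\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\num}{{\operatorname{num}}}
\newcommand{\bir}{{\operatorname{o}}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\un}{{\mathbf{1}}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rks}{Remarks}

\begin{document}

\title[Counting points of birational motives]
{Counting points of birational motives with power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Over a field $k$, write $\Mot_\num^\eff$ for the category of effective
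numerical motives with coefficients in $\Q$ \cite{scholl}. We take the motive
$h(X)$ of a smooth projective variety to be covariant in $X$. Thus, for $X$
irreducible, $\Hom(h(X),h(Y))$ is the space of $\Q$-cycles of dimension
$\dim X$ on $X\times Y$ up to numerical equivalence. A general object is a pair
$(X,e)$, where $X$ need not be connected and $e$ is an idempotent of
$\End(h(X))$. The Lefschetz motive $L$ is given by $h(\P^1)=\un\oplus L$;
tensoring with it is fully faithful.

Kahn proved in \cite[Th.~1]{kahn} that, over $\F_q$, counting
$\F_{q^n}$-points modulo $q^n$ defines a ring homomorphism on the Grothendieck
ring of birational numerical motives. He deduced Esnault's congruence for
varieties with trivial Chow group of zero-cycles \cite{esnault}, and the stable
birational invariance of the number of points modulo $q$. The latter also
follows from work of Ekedahl \cite{ekedahl}; see \cite{lp} for threefolds and
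\cite{cl} for a survey. Kahn's proof rests on Jannsen's semi-simplicity theorem
\cite{jannsen}, on the structure of quotients of semi-simple categories
\cite{ak}, and on the integrality of the eigenvalues of Frobenius on $l$-adic
cohomology, which is a theorem of Deligne \cite{deligne}. The passage to the two
applications uses de Jong's alterations \cite{dJ}. His later treatment
\cite{kahn2} is based on a theory of multiplicities in semi-simple rigid tensor
categories.

We prove the theorem and both applications without any of these tools. Apart
from the formalism of correspondences, the only input is the Lefschetz trace
formula. Two observations make this possible. First, the intersection numbers of
a fixed $\Q$-cycle with the graphs of all powers of Frobenius obviously have a
common denominator, and an old lemma on power sums removes it. This gives the
theorem. Second, composing Frobenius with a correspondence which does not
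dominate its source gives $q$ times a cycle, as one sees from the degree of a
purely inseparable extension. This gives the applications. For birational
invariance, and for the existence of a rational point in Esnault's theorem, no
cohomology at all is then needed.

\section{Lifting birational motives}

\begin{defn}[Kahn--Sujatha, see \protect{\cite[\S 1]{kahn}}]
Let $J$ be the tensor ideal of those morphisms of $\Mot_\num^\eff$ which factor
through $N\otimes L$ for some effective $N$. Dividing by $J$ and then adjoining
images of idempotents, one obtains the category $\Mot_\num^\bir$ of
\emph{birational motives}. It comes with a full additive tensor functor
$M\mapsto\bar M$ from $\Mot_\num^\eff$.
\end{defn}

An endomorphism $f$ of $(X,e)$ is an element of $e\End(h(X))e$, and its trace is
the rational number $\Tr(f)=\deg(f\cdot\Delta_X)$. For $u:M\to M'$ and
$v:M'\to M$, the projection formula gives
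\[\Tr(vu)=\deg({}^tv\cdot u)=\Tr(uv).\]
In particular, by the definition of numerical equivalence, $f\in\End(h(X))$
vanishes as soon as $\Tr(fg)=0$ for all $g\in\End(h(X))$. The trace is additive
for direct sums and multiplicative for tensor products.

Fix a prime $l$ invertible in $k$. The ring of Chow correspondences of degree
$0$ from $X$ to itself acts, by $z\mapsto z^*$, on the finite-dimensional space
$H^*(X_{\bar k},\Q_l)$. The Lefschetz trace formula
\cite[Prop.~1.3.6]{kleiman} states that
\begin{equation}\label{lef}
\deg(z\cdot\Delta_X)=\sum_i(-1)^i\tr\bigl(z^*\mid H^i(X_{\bar k},\Q_l)\bigr).
\end{equation}
It will be used only in the next lemma, where any other Weil cohomology would do.

\begin{defn}
A sequence $(a_n)_{n\ge1}$ of rational numbers is a \emph{power sum} if there
are finitely many $c_i\in\Z$ and $\alpha_i\in\overline\Q_l$ such that
$a_n=\sum_i c_i\alpha_i^n$ for all $n\ge 1$.
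\end{defn}

\begin{lemma}\label{l1}
Let $f\in\End(h(X))$.\\
a) The sequence $(\Tr(f^n))_{n\ge1}$ is a power sum.\\
b) There is a nonzero $P\in\Q[T]$ with $P(f)=0$.
\end{lemma}

\begin{proof}
Represent $f$ by a Chow correspondence $z$. Then a) is \eqref{lef} for the
powers of $z$. For b), let $\sum\gamma_jT^j$ be the characteristic polynomial of
$z^*$. The Cayley--Hamilton theorem and \eqref{lef} give
$\sum\gamma_j\Tr(f^jg)=0$ for every $g\in\End(h(X))$. Apply to this relation a
$\Q$-linear form $\lambda:\Q_l\to\Q$ with $\lambda(1)=1$. Since the traces are
rational, the monic polynomial $P=\sum\lambda(\gamma_j)T^j$ satisfies
$\Tr(P(f)g)=0$ for every $g$. So $P(f)=0$.
\end{proof}

(Part b) is a weak form of the finiteness theorem for numerical equivalence
\cite[Th.~3.5]{kleiman}. It is enough for the classical lifting of idempotents.)

\begin{prop}\label{p1}
Every object of $\Mot_\num^\bir$ is isomorphic to $\bar M$ for some
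$M\in\Mot_\num^\eff$.
\end{prop}

\begin{proof}
Such an object is the image of an idempotent $\bar f$, for some $X$ and some
$f\in\End(h(X))$. With $P$ as in Lemma \ref{l1} b), write $T(T-1)P=T^rS$ where
$S(0)\ne0$. Choose $R\in\Q[T]$ congruent to $0$ modulo $T^r$ and to $1$ modulo
$S$. Then $P$ divides $R^2-R$, so $e=R(f)$ is idempotent. Moreover $R(0)=0$ and
$R(1)=1$, so $R\equiv T$ modulo $T^2-T$, and $\bar e=\bar f$. Take $M=(X,e)$.
\end{proof}

\section{Counting points modulo $q$}

In the rest of the paper $k=\F_q$, of characteristic $p$. We identify the
Frobenius morphism $F_X$ with its graph. The graph of $F_X^n$ is transverse to
the diagonal, so $\Tr(F_X^n)=|X(\F_{q^n})|$.

We recall two standard facts. If $K/k$ is finitely generated of transcendence
degree $d$, then
\begin{equation}\label{deg}
[K:K^{q^n}]=q^{nd}.
\end{equation}
Also, Frobenius commutes with every correspondence $Z$ from $X$ to $Y$, already
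in the integral Chow group:
\begin{equation}\label{central}
F_Y\circ Z=(1\times F_Y)_*Z=(F_X\times1)^*Z=Z\circ F_X.
\end{equation}
(Formula \eqref{deg} is clear for $K_0=k(t_1,\dots,t_d)$, and passes to a finite
extension $K$ of $K_0$ because $[K:K_0]=[K^{q^n}:K_0^{q^n}]$. The outer
equalities in \eqref{central} are \cite[Prop.~16.1.1]{fulton}. For the middle
one, let $X$ and $Z$ be irreducible of dimension $d$. The morphism $F_X\times1$
is bijective, finite and flat of degree $q^d$. Hence $(F_X\times1)_*$ is
injective on cycles, and in view of \eqref{deg} it sends both sides to $q^dZ$.)

Thus each $M=(X,e)$ carries an endomorphism $F_M=F_Xe$, and these commute with
all morphisms. One has $F_{M\otimes N}=F_M\otimes F_N$ and $\Tr(F_L^n)=q^n$. For
$n\ge1$, put
\[\#_n(M)=\Tr(F_M^n)=\deg({}^te\cdot F_X^n).\]
This is a ring homomorphism $K_0(\Mot_\num^\eff)\to\Q$ which sends $h(X)$ to
$|X(\F_{q^n})|$.

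The next lemma is a form of Fatou's lemma on rational power series; compare
\cite[Lemma 2.8]{kleiman}. Its use in questions of divisibility of point counts
goes back to Ax \cite{ax}. In \cite{kahn} it serves a different purpose, namely
the converse statement which depends on the Tate conjecture.

\begin{lemma}\label{l2}
If the terms of a power sum have a common denominator, they are integers.
\end{lemma}

\begin{proof}
Suppose that $a_n=\sum_{i=1}^rc_i\alpha_i^n$ lies in $\frac1m\Z$ for all
$n\ge1$. We may assume the $\alpha_i$ distinct and the $c_i$ nonzero. The system
\[a_{n+j}=\sum_{i=1}^r(c_i\alpha_i^j)\,\alpha_i^n\qquad(0\le j<r)\]
has an invertible matrix (Vandermonde), so $\alpha_i^n=\sum_jb_{ij}a_{n+j}$ with
$b_{ij}$ independent of $n$. Hence $\Z[\alpha_i]$ lies in the abelian group
generated by $1$ and the finitely many $b_{ij}/m$, and $\alpha_i$ is integral
over $\Z$. Then so is the rational number $a_n$.
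\end{proof}

\begin{thm}[Kahn]\label{t1}
For each $n\ge1$, the values of $\#_n$ are integers, and there is a unique ring
homomorphism
\[\overline\#_n:K_0(\Mot_\num^\bir)\to\Z/q^n\]
such that $\overline\#_n(\bar M)=\#_n(M)\bmod q^n$ for all
$M\in\Mot_\num^\eff$.
\end{thm}

\begin{proof}
Let $f$ be an endomorphism of $M=(X,e)$. Some positive multiple $mf$ is
represented by a cycle with integer coefficients, and each $F_X^n$ is such a
cycle. Therefore
\begin{equation}\label{den}
\text{the numbers $\Tr(F_M^nf)$, $n\ge1$, have a common denominator.}
\end{equation}
The sequence $(\#_n(M))_{n\ge 1}$ is a power sum by Lemma \ref{l1} a). By
\eqref{den} for $f=1_M$ and Lemma \ref{l2}, it consists of integers.

Now let $f\in J$, say $f=ba$ with $a:M\to N\otimes L$ and $b:N\otimes L\to M$.
Then $ab=g\otimes1_L$ for some $g\in\End(N)$, and
\[\Tr(F_M^nf)=\Tr(F_{N\otimes L}^n\,ab)=q^n\Tr(F_N^ng).\]
By \eqref{den} for $g$, the numbers $q^{-n}\Tr(F_M^nf)$ have a common
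denominator.

Suppose that $\bar M\simeq\bar M'$. This means that there are $u:M\to M'$ and
$v:M'\to M$ with $1-vu$ and $1-uv$ in $J$. As $\Tr(F_M^nvu)=\Tr(F_{M'}^nuv)$, we
have
\begin{equation}\label{diff}
\#_n(M)-\#_n(M')=\Tr\bigl(F_M^n(1-vu)\bigr)-\Tr\bigl(F_{M'}^n(1-uv)\bigr).
\end{equation}
So the numbers $q^{-n}(\#_n(M)-\#_n(M'))$ have a common denominator. They form a
power sum, since power sums are stable under differences and under replacing
each $\alpha_i$ by $\alpha_i/q$. By Lemma \ref{l2},
\[\#_n(M)\equiv\#_n(M')\pmod{q^n}.\]

By Proposition \ref{p1}, every birational motive $A$ is isomorphic to some
$\bar M$, and we must set $\overline\#_n(A)=\#_n(M)\bmod q^n$. We have just seen
that this does not depend on the choice of $M$. It is compatible with $\oplus$,
$\otimes$ and $\un$, because $\#_n$ and $M\mapsto\bar M$ are.
\end{proof}

\section{Degenerate correspondences}

To apply Theorem \ref{t1} to varieties, one would have to show that certain
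cycles belong to $J$, and this is where \cite{kahn} uses alterations. It is
easier to compute their traces directly. In this section, varieties are
irreducible, and correspondences have \emph{integer} coefficients and are taken
modulo rational equivalence.

Let $X$ be smooth and projective of dimension $d$. Call $z\in CH_d(X\times X)$
\emph{degenerate} if it restricts to zero on $U\times X$ for some nonempty open
$U\subset X$.

\begin{lemma}\label{l3}
If $z$ is degenerate, then $F_X^n\circ z$ is divisible by $q^n$ in
$CH_d(X\times X)$. In particular, $q^n$ divides $\Tr(F_X^nz)$.
\end{lemma}

\begin{proof}
By the localisation sequence \cite[Prop.~1.8]{fulton} and linearity, we may
assume that $z$ is the class of a subvariety $Z$ whose first projection $W$ has
dimension less than $d$. Put $s=q^n$, $K=k(Z)$ and $E=k(W)\subset K$. The finite
morphism $1\times F_X^n$ fixes the functions on the first factor and raises
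those on the second to the power $s$. It therefore maps $Z$ onto a subvariety
$Z'$ with function field $EK^s\subset K$, and
\[F_X^n\circ Z=(1\times F_X^n)_*Z=[K:EK^s]\,Z'.\]
By \eqref{deg}, we have $[K:K^s]=s^d$, whereas
\[[EK^s:K^s]\le[E:E^s]\le s^{d-1}.\]
So $[K:EK^s]$ is a power of $p$ which is at least $s$, hence a multiple of $s$.
\end{proof}

\begin{cor}[Esnault \protect{\cite{esnault}}]\label{c1}
If $X/\F_q$ is smooth and projective and $CH_0(X_{k(X)})\otimes\Q\simeq\Q$, then
$|X(\F_{q^n})|\equiv1\pmod{q^n}$ for all $n\ge1$.
\end{cor}

\begin{proof}
Like Esnault, we start from Bloch's decomposition of the diagonal
\cite[Appendix to Lecture 1]{bloch}. Let $x$ be a closed point of $X$, of degree
$\delta$. On the generic fibre of the first projection,
$\delta\Delta_X-X\times x$ gives a zero-cycle of degree $0$, whose class is
torsion by hypothesis. Since $CH_0(X_{k(X)})=\varinjlim_UCH_d(U\times X)$, the
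correspondence $m(\delta\Delta_X-X\times x)$ is degenerate for some $m\ge1$.
Frobenius induces an automorphism of $x$, so $F_X^n\circ(X\times x)=X\times x$,
which has trace $\delta$. Lemma \ref{l3} now gives
\begin{equation}\label{weak}
m\delta\,\bigl(|X(\F_{q^n})|-1\bigr)\equiv0\pmod{q^n}\qquad(n\ge1).
\end{equation}
Apply Lemma \ref{l2} to the sequence $q^{-n}(|X(\F_{q^n})|-1)$, which is a power
sum by Lemma \ref{l1} a).
\end{proof}

\begin{cor}[\protect{\cite{ekedahl}, \cite{kahn}}]\label{c2}
If two smooth projective $\F_q$-varieties $X$ and $Y$ are stably birational,
then $|X(\F_{q^n})|\equiv|Y(\F_{q^n})|\pmod{q^n}$ for all $n\ge1$.
\end{cor}

\begin{proof}
Since $|\P^r(\F_{q^n})|\equiv1\pmod{q^n}$, we may assume that there is an
isomorphism $\varphi$ from a dense open $U\subset X$ onto an open subset of $Y$.
Let $u$ be the closure of its graph in $X\times Y$, and let $v={}^tu$. In
$U\times Y\times X$, the cycles $u\times X$ and $X\times v$ meet transversally
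along $\{(x,\varphi(x),x)\}$. So $vu$ restricts to the diagonal on $U\times X$,
and $1-vu$ is degenerate (compare \cite[Ex.~16.1.11]{fulton}). By symmetry, so
is $1-uv$. Apply Lemma \ref{l3} to the two terms on the right of the identity
\eqref{diff}, which holds for any $u$ and $v$, with $M=h(X)$ and $M'=h(Y)$.
\end{proof}

\begin{rks}
a) The proof of Corollary \ref{c2} uses only intersection theory.\\
b) The same is true of \eqref{weak}, and this congruence already produces a
rational point. Indeed, take for $n$ a power of $p$ so large that $q^n$ does not
divide $m\delta$. Then $|X(\F_{q^n})|\equiv1\pmod p$. The Galois group of
$\F_{q^n}/\F_q$ is a $p$-group acting on this set with fixed points $X(\F_q)$,
so $|X(\F_q)|\equiv1\pmod p$. For the congruence modulo $q$, one only needs in
addition that $(|X(\F_{q^n})|)_{n\ge1}$ is a power sum, that is, that the zeta
function of $X$ is rational.\\
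c) Lemma \ref{l3} is a variant, for the Frobenius of one factor, of the familiar
fact that Frobenius multiplies $d$-dimensional cycles by $q^d$, which Soul\'e
exploited in \cite{soule}. It takes the place of the divisibility statements for
eigenvalues of Frobenius in \cite[Lemma 2.1]{esnault} and \cite[\S2]{fr}. The
second of these concerns the same correspondences, and is proved with the
theorems of de Jong and Deligne. We do not know of an earlier use of Lemma
\ref{l3} for this purpose.\\
d) Theorem \ref{t1} itself still depends on the existence of a Weil cohomology,
through Lemma \ref{l1}, although nothing about the eigenvalues of Frobenius on
that cohomology is assumed.
\end{rks}

\end{document}
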